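\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=26mm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\asinh}{\operatorname{arsinh}}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\Zt}{Z_{\rm tot}}
\newcommand{\av}[1]{\langle #1\rangle}
\title[The ionization threshold of the Engel--Dreizler model]
{The ionization threshold of the Engel--Dreizler model of atoms and molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine, up to the endpoint, the range of couplings in which the
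exchange-free Engel--Dreizler functional obeys a uniform excess-charge
bound $N-\sum_kZ_k\le C\lambda^{3/2}K$. There is a critical value
$\chi_*\in[27\pi/80,8/5)$ of $\chi=\alpha^3\max_kZ_k^2$. Below it, the bound
holds for all $\alpha$ and $\lambda$ under a mild upper bound on the total
energy. Above it, no such bound holds. For atoms with $\alpha$ and
$\lambda$ fixed we prove $\liminf_{Z\to\infty}N/Z>1$, so the unrestricted
ionization conjecture is false in this model. In the explicit domain
$\chi+100\alpha\lambda\le1$ we obtain $C=2$. This improves a theorem of
Benguria and Siedentop, who obtained $C=5.913$ for $\chi\le1/137$ and
$\alpha\lambda\le1/1233$. The same proof lowers Solovej's constant $178.03$
in nonrelativistic Thomas--Fermi--Weizs\"acker theory to $59$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Suppose that $K$ nuclei of total charge $\Zt$ bind $N$ electrons. The
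ionization conjecture predicts that the excess charge $Q=N-\Zt$ is at most
a constant times $K$, however large the nuclear charges are.

This is now known in many nonrelativistic theories. In
Thomas--Fermi--Weizs\"acker theory with unit coefficients, Benguria and Lieb
\cite{BL} proved $Q\le270.74K$, and Solovej \cite{Sol90} improved this to
$Q\le178.03K$. Bounds independent of the charges hold for Hartree--Fock
atoms \cite{Sol03} and for atoms and molecules in
Thomas--Fermi--Dirac--Weizs\"acker theory \cite{FNV,CW,Wu}. The recent
preprint \cite{OpenAI} treats the many-body Schr\"odinger operator.

Relativistic models usually collapse above a critical value of $\alpha Z$,
so the question can only be posed below that value; see \cite{DS} for
Hartree--Fock theory. The density functional of Engel and Dreizler \cite{ED}
is an exception. Its gradient term, with coefficient $\lambda$, contains a
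logarithm that keeps the energy bounded below for all charges. For the
functional without exchange, Chen and Siedentop \cite{CS} proved that
minimizers exist and satisfy $N<2.56\Zt$, and they suggested that $Q$ might
be bounded as in the nonrelativistic theory. A linear bound with exchange
was proved in \cite{CFS}.

The first uniform bound, and to our knowledge the best so far, is due to
Benguria and Siedentop \cite[Theorem~2.1]{BS26}. For minimizers of
nonpositive total energy it reads
\begin{equation}\label{eq:BS}
 Q<5.913\,\lambda^{3/2}K\qquad\text{if}\quad
 \alpha\lambda\le\frac1{1233}\quad\text{and}\quad
 \alpha^3\max_kZ_k^2\le\frac1{137}.
\end{equation}
They leave the case of large charges at fixed $\alpha$ open.

Theorem~\ref{thm:main} below replaces $5.913$ by $2$, on a much larger
domain and under a weaker energy hypothesis. Theorem~\ref{thm:threshold}
shows that a uniform bound needs no restriction on $\alpha\lambda$, and it
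identifies the optimal restriction on $\alpha^3Z_k^2$.
Theorem~\ref{thm:large} treats large charges at fixed $\alpha$, where the
excess charge turns out to be proportional to $Z$.

The threshold has a simple origin. Where the Fermi momentum $p$ is very
large, the model resembles the ultrarelativistic functional of Benguria,
Loss, and Siedentop \cite{BLS}, with an effective gradient coefficient
$a\approx(2\alpha\lambda/\pi)\log p$. For $a\le1/4$ a maximum principle
keeps the electrons from overscreening the nuclei. For $a>1/4$ we show that
every positive ultrarelativistic solution overscreens. The core of a
minimizer contracts until $a$ is large enough to stabilize it. The critical
charge is therefore the largest one that is stable at $a=1/4$.

The upper bounds follow the plan of \cite{BS26}, which builds on
\cite{BL,Sol90}. One proves Sommerfeld bounds, compares density and
potential up to a Newton potential generated at high density, and controls
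the source of that potential by quartic coercivity. We carry out each step
differently. The Sommerfeld bound comes from a mean value inequality on
balls that reach the nearest nucleus. The comparison uses a family of
linear inequalities with a harmonic term, and gives the charge directly.
The electrostatic inequality of Lieb and Yau \cite{LY} is applied along
individual rays. A single linear comparison with a harmonic term, and a
threshold given by a discriminant, occur for a nonrelativistic functional
with exponent $3/2$ in \cite{BS25}.

Section~\ref{sec:model} states the results and Section~\ref{sec:var}
collects the prerequisites. The upper bounds are proved in
Sections~\ref{sec:ext}--\ref{sec:charge}, and the lower bounds in
Section~\ref{sec:over}. Section~\ref{sec:nuclear} discusses the energy
hypothesis. The appendix lists the numerical evaluations.

\section{The functional and the main results}\label{sec:model}

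We use the units and notation of \cite{BS26}. Let $\alpha,\lambda>0$ and
\begin{align*}
 f(p)^2&=\frac p{\sqrt{1+p^2}}+\frac{2p^2}{1+p^2}\asinh p,
 &F(p)&=\int_0^pf(s)\dd s,\\
 T(p)&=\sqrt{1+p^2}-1,&\tau(p)&=8\int_0^ps^2T(s)\dd s.
\end{align*}
The nuclei have charges $Z_k>0$ and distinct positions $R_k$. With
$\rho=p^3/(3\pi^2)$ and
$\D[\rho]=\frac12\iint\rho(x)\rho(y)|x-y|^{-1}\dd x\dd y$, the energy is
\[
 \E[p]=\frac{3\lambda}{8\pi^2}\int|\nabla F(p)|^2
 +\frac1{8\pi^2}\int\tau(p)
 -\alpha\sum_k\int\frac{Z_k\rho}{|x-R_k|}+\alpha\D[\rho]
 +\alpha\sum_{k<l}\frac{Z_kZ_l}{|R_k-R_l|}.
\]
It is defined for $p\ge0$ with $F(p)\in H^1(\R^3)$. Put $N=\int\rho$ and
$Q=N-\Zt$. An \emph{electronic minimizer} minimizes $\E$ for fixed nuclei
under a constraint $N\le M$, a constraint $N=M$, or no constraint. In the
last case we call it \emph{free}. The relevant parameters are
\[
 \gamma=\alpha\lambda,\qquad \chi=\alpha^3\max_kZ_k^2,
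\]
and our energy hypothesis is
\begin{equation}\label{eq:hyp}
 \E[p]\le e^{1/(10\gamma)}\Zt.
\end{equation}
Minimizers have $\E\le0$ for atoms and at local minima of the
Born--Oppenheimer energy \cite[Corollaries~2.3 and~8.2]{BS26}, so
\eqref{eq:hyp} is automatic in those cases.

\begin{theorem}[Explicit bound]\label{thm:main}
Suppose that $\chi+100\gamma\le1$. Every electronic minimizer satisfying
\eqref{eq:hyp} obeys
\begin{equation}\label{eq:main}
 \boxed{N-\Zt<2\lambda^{3/2}K.}
\end{equation}
\end{theorem}

This contains \eqref{eq:BS}. For $\alpha=1/137$ and $\lambda=1/9$ it gives
$Q<0.075K$ for $Z_k\le1537$, where \eqref{eq:BS} gives $Q<0.219K$ for
$Z_k\le137$. At the same $\alpha$ it also covers Weizs\"acker's coefficient
$\lambda=1$, for $Z_k\le833$.

\begin{corollary}[Externally fixed nuclei]\label{cor:sep}
Suppose that $\chi+100\gamma\le1$ and that
$\alpha|R_k-R_l|^2\ge17e^{-1/(10\gamma)}$ for all $k\ne l$. Then
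\eqref{eq:main} holds for every electronic minimizer.
\end{corollary}

For $\alpha=1/137$ and $\lambda=1/9$, a separation of $10^{-25}$ reduced
Compton wavelengths suffices.

\begin{corollary}[The nonrelativistic theory]\label{cor:TFW}
The positive unconstrained minimizer of
\[
 \int|\nabla\psi|^2+\frac35\int|\psi|^{10/3}
 -\sum_k\int\frac{Z_k\psi^2}{|x-R_k|}+\D[\psi^2]
\]
satisfies $\int\psi^2-\Zt<59K$ for all charges and positions.
\end{corollary}

The next two results involve constants $\chi_*$ and $\chi_{\rm at}$, which
are defined variationally in Section~\ref{sec:UR}. They satisfy
\begin{equation}\label{eq:chibounds}
 \frac{27\pi}{80}\le\chi_*\le\chi_{\rm at},\qquad
 \frac{3\pi}8\le\chi_{\rm at}<\frac85.
\end{equation}

\begin{theorem}[Sharp threshold]\label{thm:threshold}\leavevmode
\begin{enumerate}
\item[(a)] If $\chi_0<\chi_*$, there is a constant $C(\chi_0)$ such that
\[
 N-\Zt\le C(\chi_0)\lambda^{3/2}K
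\]
for all $\alpha,\lambda>0$, all $K$, all nuclear configurations with
$\chi\le\chi_0$, and all electronic minimizers satisfying \eqref{eq:hyp}.
\item[(b)] If $\chi_0>\chi_*$, there is no such constant, even for free
minimizers with $\E<0$.
\end{enumerate}
When $K=1$ is fixed, both statements hold with $\chi_{\rm at}$ in place
of $\chi_*$.
\end{theorem}

\begin{theorem}[Large coupling]\label{thm:large}
For each $\chi_0>\chi_{\rm at}$ there are $c,L>0$ with the following
property. If $K=1$, $\alpha^3Z^2\ge\chi_0$, and $\alpha Z^{4/3}\ge L\lambda$,
then every free minimizer satisfies
\[
 \boxed{N\ge(1+c)Z.}
\]
In particular, for any fixed $\alpha$ and $\lambda$ this holds for all
sufficiently large $Z$.
\end{theorem}

Thus the linear bound of \cite{CS} gives the correct order of $Q$ as
$Z\to\infty$. We do not claim that the constant $2$ is optimal. We also do
not decide whether $\chi_*=\chi_{\rm at}$, or what happens exactly at the
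thresholds.

\section{Variational framework and scaling}\label{sec:var}

\subsection{Inner units and the Euler equation}

Measure lengths in units of $\ell=(3\pi/4\alpha)^{1/2}$, and both charges
and energies in units of $\ell/\alpha$. We call these \emph{inner units},
and keep the letters $R_k$ for the rescaled positions. Put
\[
 g=\frac\gamma\pi,\quad z_k=\Bigl(\frac{4\alpha^3Z_k^2}{3\pi}\Bigr)^{1/2},
 \quad z=\sum_kz_k,\quad V=\sum_k\frac{z_k}{|x-R_k|},
 \quad n=\frac1{4\pi}\int p^3.
\]
Then $n/z=N/\Zt$ and $\E=(\ell/\alpha)E$, where $P=F(p)$ and
\begin{align*}
 E[p]&=\frac{3g}{8\pi}\int|\nabla P|^2+\frac3{32\pi}\int\tau(p)
        +\mathcal C[p],\\
 \mathcal C[p]&=-\frac1{4\pi}\int Vp^3+\D\Bigl[\frac{p^3}{4\pi}\Bigr]
        +\sum_{k<l}\frac{z_kz_l}{|R_k-R_l|}.
\end{align*}
Write $\Phi_p=(4\pi)^{-1}p^3*|\cdot|^{-1}$. We use the following two known
results. Both hold for all values of the parameters.

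\begin{lemma}[{\cite[Lemmas 3.2, 3.3 and their proofs]{BS26}}]\label{lem:EL}
An electronic minimizer $p\ne0$ minimizes the energy among all densities
whose electron number does not exceed its own. It is continuous, strictly
positive, smooth away from the nuclei, and tends to zero at infinity.
Moreover $P\in W^{2,2}_{\rm loc}$, $\Phi_p\in C_0(\R^3)$, and
\begin{equation}\label{eq:EL}
 g\Delta P=j(p)\bigl(T(p)-t\bigr),\qquad j(p)=\frac{p^2}{f(p)},\qquad
 t=V-\Phi_p-\eta,
\end{equation}
with a constant $\eta\ge0$ that vanishes for free minimizers.
\end{lemma}

\begin{lemma}[{\cite[Theorems 2 and 3]{CS}}]\label{lem:CS}
For every $M$ there is a minimizer under the constraint $N\le M$. Every
such minimizer has $N<2.56\Zt$.
\end{lemma}

Hence every electronic minimizer has $n<2.56z$. The constrained infimum is
constant for $M\ge2.56\Zt$, so free minimizers exist.

\subsection{Scalar estimates}

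Set $h(p)=f(p)^2/p$ and $\vartheta(p)=pf'(p)/f(p)$.

\begin{lemma}\label{lem:scalar}
For $p>0$ the following hold.
\begin{enumerate}
\item[(a)] $0<\vartheta\le7/10$. Consequently
$s^{7/10}\le f(sp)/f(p)\le1$ for $0<s\le1$, and
$\frac{10}{17}pf\le F\le pf$.
\item[(b)] $h\le\min\{3,1+p,1+4T\}$ and $T\le pf$. If $p\le1$, then $h\ge1$.
\item[(c)] If $p\ge2$, then $2\log p\le f^2\le2\log p+3$.
\item[(d)] $2p^4-\frac83p^3\le\tau\le\min\{2p^4,\frac45p^5\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is contained in \cite[Lemma 4.1]{BS26}. From
$p/\sqrt{1+p^2}\le\asinh p\le p$ we get
\[
 \frac{1+3p^2}{(1+p^2)^{3/2}}\le h\le1+\frac{2p^2}{1+p^2}=3-\frac2{(1+T)^2},
\]
which gives the bounds on $h$. Also $(T/p)^2\le p/\sqrt{1+p^2}\le f^2$.
For $p\ge2$, both $\asinh p-\log p$ and
$f^2-2\asinh p=(p\sqrt{1+p^2}-2\asinh p)/(1+p^2)$ lie in $[0,1]$. This
gives (c). Part (d) follows from $p-1\le T\le\min\{p,p^2/2\}$.
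\end{proof}

\subsection{The ultrarelativistic functional}\label{sec:UR}

For $w\ge0$ with $w\in L^3$ and $\nabla w\in L^2$, define
\[
 \U_{a,b}[w]=\frac{3a}{8\pi}\int|\nabla w|^2+\frac{3b}{16\pi}\int w^4
 +\mathcal C[w].
\]
This is the functional of \cite{BLS}. It is continuous in the norm
$\|w\|_3+\|\nabla w\|_2$, so its nonnegativity can be tested on compactly
supported Lipschitz functions. For $\theta,\mu>0$, with positions and
charges displayed,
\begin{equation}\label{eq:scaling}
 \U_{\theta^4a,\theta^2b}[\theta\mu w(\mu\,\cdot);\mathbf R/\mu,\theta^3\mathbf z]
 =\mu\theta^6\,\U_{a,b}[w;\mathbf R,\mathbf z].
\end{equation}
Let $z_*$ be the supremum of all $\bar z$ such that $\U_{1/4,1}\ge0$ for
every $K$, all positions, and all charges $z_k\le\bar z$. Define
$z_{\rm at}$ in the same way with $K=1$ only. The critical couplings are
\[
 \chi_*=\frac{3\pi}4z_*^2,\qquad \chi_{\rm at}=\frac{3\pi}4z_{\rm at}^2.
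\]

\section{Universal exterior estimates}\label{sec:ext}

In this section $p\ne0$ is an electronic minimizer and $\gamma\le1/100$.
The charges, positions, and energy are arbitrary. Put
$\varepsilon=8g/3<0.0085$. We pass to \emph{outer units}, in which the unit
of length is $(2\varepsilon)^{-1/2}$ inner units, and set
\[
 \xi=\frac p\varepsilon,\quad v=\frac{2T}{\varepsilon^2},\quad
 \phi=\frac{2t}{\varepsilon^2},\quad u=\frac{3F}{2\varepsilon^{3/2}},\quad
 \tilde u=\frac{pf}{\varepsilon^{3/2}},\quad J=\frac j{\varepsilon^{3/2}}.
\]
Then $\xi^2=(1+T/2)v\ge v$, and away from the nuclei
\begin{equation}\label{eq:outer}
 \Delta u=J(v-\phi),\qquad \Delta\phi=\xi^3=J\tilde u.
\end{equation}
A term $1/|x|$ in $\phi$ corresponds to the physical charge
$\frac4{3\pi}\lambda^{3/2}$. As in \cite{BS26}, let
\[
 r_k=|x-R_k|,\qquad H=\sum_kr_k^{-1}.
\]
Away from the nuclei, $\Delta H=0$ and $|\nabla H|\le H^2$.

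\subsection{A mean value inequality}

Define two probability densities on $[0,1]$, and a combination of them, by
\[
 \nu_0=252r^2(1-r)^6,\qquad \nu_1=20r(1-r)^3,\qquad \nu=3\nu_1-2\nu_0.
\]
Since $r(1-r)^3\le27/256<60/504$, the function $\nu$ is also a probability
density.

\begin{lemma}\label{lem:mean}
Let $\delta=\min_k|x_0-R_k|>0$, and let $\av\cdot_r$ denote the mean over
the sphere of radius $r\delta$ about $x_0$. Then
\begin{equation}\label{eq:mean}
 3\phi(x_0)\le\int_0^1\nu(r)\av\phi_r\dd r+340\delta^{-4}+50\delta^{-2}.
\end{equation}
\end{lemma}
\begin{proof}
We begin as in \cite[Lemma 4.2]{BS26}. Regard $J$ as a function of $u$. By
Lemma~\ref{lem:scalar},
\[
 \frac1{J'}=\frac{3h}{2(2-\vartheta)}\le\frac{15}{13}(1+\varepsilon\xi).
\]
Let $\zeta$ be Lipschitz with compact support. Testing the equation for $u$
with $\zeta^2/J$ gives
\[
 \int(v-\phi)\zeta^2
 =\int\Bigl(\frac{J'\zeta^2}{J^2}|\nabla u|^2
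       -\frac{2\zeta}J\nabla\zeta\cdot\nabla u\Bigr)
 \ge-\int\frac{|\nabla\zeta|^2}{J'}.
\]
Take $\zeta=(1-r)_+^3$ with $r=|x-x_0|/\delta$. Then
$|\nabla\zeta|^2=9X\zeta^2$, where $X=\delta^{-2}(1-r)^{-2}$. We have
\[
 \tfrac{135}{13}\varepsilon\xi X\le0.09\,\xi X\le0.006\,\xi^2+0.3375X^2.
\]
Since $\int\nu_0(1-r)^{-2}=12/5$ and $\int\nu_0(1-r)^{-4}=42/5$, it
follows that
\begin{equation}\label{eq:mean1}
 \int\nu_0\av\phi_r\le1.006\int\nu_0\av{\xi^2}_r
   +25\delta^{-2}+2.835\,\delta^{-4}.
\end{equation}

Now apply $A\xi^2\le B\xi^3+\frac4{27}A^3B^{-2}$ with $A=1.006\nu_0$ and
$B=\frac32\delta^2r(1-r)^5$. The last term integrates to
\[
 \frac{16}{243}\,1.006^3\,252^3\,\delta^{-4}\int_0^1r^4(1-r)^8\dd r
 <167\delta^{-4}.
\]
The Poisson equation gives $(r\av\phi_r)''=\delta^2r\av{\xi^3}_r$, and this
is bounded on $(0,1)$. Two integrations by parts yield
\[
 \delta^2\int_0^1r(1-r)^5\av{\xi^3}_r\dd r=\int\nu_1\av\phi_r-\phi(x_0).
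\]
Insert these relations in \eqref{eq:mean1} and multiply by two.
\end{proof}

\subsection{Bounds on the potential and the density}

\begin{proposition}\label{prop:pot}
Away from the nuclei, $\phi\le389H^4+27.6H^2$.
\end{proposition}
\begin{proof}
Let $H_m=\sum_kr_k^{-m}\le H^m$ and $\bar\phi=389H_4+27.6H_2$. Consider a
sphere of radius $sd$, $s<1$, whose centre has distance $d$ from the origin.
The means of $|x|^{-4}$ and $|x|^{-2}$ over it are
\[
 d^{-4}(1-s^2)^{-2}\qquad\text{and}\qquad
 d^{-2}\sum_{i\ge0}\frac{s^{2i}}{2i+1}
 \le d^{-2}\Bigl(\frac56+\frac16(1-s^2)^{-2}\Bigr).
\]
The appendix shows that $\int\nu(1-r^2)^{-2}\dd r<17/8$. In the notation of
Lemma~\ref{lem:mean}, therefore,
\[
 \int\nu\av{H_4}_r\le\tfrac{17}8H_4(x_0),\qquad
 \int\nu\av{H_2}_r\le\tfrac{19}{16}H_2(x_0).
\]
Since $\frac78\cdot389>340$, $\frac{29}{16}\cdot27.6>50$, and
$H_m(x_0)\ge\delta^{-m}$, the function $\bar\phi$ satisfies the reverse of
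\eqref{eq:mean}.

The difference $\phi-\bar\phi$ tends to $-\infty$ at the nuclei and has a
nonpositive limit at infinity. If its supremum $m$ were positive, it would
be attained. Subtracting the two mean value inequalities at that point
would give $3m\le m$.
\end{proof}

The passage from the potential to the density follows \cite{Sol90} and
\cite[Proposition 4.5]{BS26}.

\begin{proposition}\label{prop:dens}
Away from the nuclei,
\begin{equation}\label{eq:dens}
 v\le400H^4+35H^2\le\tfrac16(7H)^4+\tfrac57(7H)^2.
\end{equation}
\end{proposition}
\begin{proof}
Regard $u$ as a function of $v$, and put $\beta=(T+1)/(T+2)\in[\frac12,1)$.
Differentiation gives
\[
 \frac{vu'}J=\frac32h\beta,\qquad
 \frac{v^2u''}J=\frac32h\bigl(\beta^2\vartheta-(1-\beta)^2\bigr).
\]
Let $\bar v(H)=400H^4+35H^2$. If the claim fails, $v-\bar v(H)$ attains a
positive maximum away from the nuclei. At that point
$\nabla v=\bar v'\nabla H$ and $\Delta v\le\bar v''|\nabla H|^2$. Put
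$X=H\bar v'/v\in[0,4]$. Since $H\bar v''\le3\bar v'$, equation
\eqref{eq:outer} gives
\[
 v-\phi\le\frac32h\Bigl[3\beta X
 +\bigl(0.7\beta^2-(1-\beta)^2\bigr)X^2\Bigr]\frac{|\nabla H|^2}{H^2}.
\]
The coefficient of $X^2$ is at least $-0.075$, so the bracket increases
with $X$ on $[0,4]$. It is therefore at most
\[
 -4.8\beta^2+44\beta-16\le4.8+39.2(\beta-\tfrac12)\le4.8+4.9\sqrt{2T}.
\]
By Lemma~\ref{lem:scalar}(b), $h\le3$ and $h\le1+2\sqrt{2T}$. As
$\sqrt{2T}=\varepsilon\sqrt v$, we obtain
\[
 v-\phi\le(7.2+36.45\,\varepsilon\sqrt v)H^2
 \le7.2H^2+0.31\sqrt v\,H^2\le7.2H^2+0.005v+5H^4.
\]
Proposition~\ref{prop:pot} now gives
$0.995v\le394H^4+34.8H^2\le0.995\bar v$, a contradiction.
\end{proof}

\section{Quartic coercivity}\label{sec:coer}

In this section we work in inner units.

\subsection{Ultrarelativistic stability along rays}

The atomic case of the next lemma is due to \cite{BLS}, where the molecular
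case is treated by localizing to balls. We localize to the whole Voronoi
cell instead.

\begin{lemma}\label{lem:stab}
Let $a,b>0$. If $z_k^2\le\min\{2ab,\frac9{20}b^3\}$ for all $k$, then
$\U_{a,b}\ge0$. For $K=1$ the condition $z^2\le2ab$ suffices.
\end{lemma}
\begin{proof}
The functional is affine in each charge separately. As in \cite{DL}, it is
thus enough to treat charges in $\{0,\bar z\}$, where $\bar z=\max_kz_k$.
Discard the nuclei of charge zero; if none is left, there is nothing to
prove. Let $\Gamma_k$ be the Voronoi cells of the remaining nuclei, with
outer normals $\mathbf n$. We use the inequality of Lieb and Yau \cite{LY}
with its exact surface term, as derived in \cite[Section 5.1]{BS26}:
\[
 \mathcal C[w]\ge\sum_k\Bigl(-\frac{\bar z}{4\pi}\int_{\Gamma_k}\frac{w^3}{r_k}
 +\frac{\bar z^2}{8\pi}\int_{\partial\Gamma_k}
     \frac{\mathbf n\cdot(x-R_k)}{r_k^4}\dd S\Bigr).
\]
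The ray from $R_k$ in direction $\omega$ leaves the convex set $\Gamma_k$
at a distance $L=L_k(\omega)\in(0,\infty]$. The surface integral equals
$\int_{\mathbb S^2}L_k(\omega)^{-1}\dd\omega$. Hence it suffices to prove on
each ray, for $w$ Lipschitz with compact support, that
\begin{equation}\label{eq:ray}
 \int_0^L\Bigl(\frac{3a}2w'^2+\frac{3b}4w^4-\frac{\bar z}rw^3\Bigr)r^2\dd r
 \ge-\frac{\bar z^2}{2L}.
\end{equation}

Put $\kappa=1-r^2/L^2$. From $\int_0^L(\kappa r^2w^3)'\dd r=0$ and
$\bar z^2\le2ab$ we get
\begin{align*}
 \bar z\int_0^Lrw^3\dd r
 &=\int_0^L\Bigl(\frac{2\bar zr}{L^2}w^3
      -\frac{3\bar z}2\kappa w^2w'\Bigr)r^2\dd r\\
 &\le\int_0^L\Bigl(\frac{2\bar zr}{L^2}w^3+\frac{3a}2w'^2
      +\frac{3b}4\kappa^2w^4\Bigr)r^2\dd r.
\end{align*}
This proves \eqref{eq:ray} when $L=\infty$, and so settles $K=1$. For
$L<\infty$ use $\frac34Aw^4-Bw^3\ge-B^4/(4A^3)$ with $A=b(1-\kappa^2)$ and
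$B=2\bar zr/L^2$. The left side of \eqref{eq:ray} is then at least
\[
 -\frac{4\bar z^4}{b^3L}\int_0^1\frac{\dd x}{(2-x^2)^3}
 \ge-\frac{10\bar z^4}{9b^3L}\ge-\frac{\bar z^2}{2L},
\]
because the integral is less than $5/18$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:chibounds}]
With $a=1/4$ and $b=1$, the lemma gives $z_*^2\ge9/20$ and
$z_{\rm at}^2\ge1/2$. Clearly $z_*\le z_{\rm at}$. For one nucleus at the
origin and $w=c/(1+|x|)$, the integrals in the appendix give
\[
 \U_{1/4,1}[w]=\frac{c^2}8+\frac{c^4}4-\frac{zc^3}2+\frac{7c^6}{24}.
\]
This $w$ is not in $L^3$, but the value is the limit of the values on
$(w-\epsilon)_+$ as $\epsilon\downarrow0$. The choice $c=1/2$ shows that
$z_{\rm at}\le79/96$, and hence $\chi_{\rm at}<8/5$.
\end{proof}

\subsection{Transfer to the massive functional}

\begin{proposition}\label{prop:coer}
Let $\gamma\le1/100$, $0<a\le1/4$, and $0<b<1$. Suppose that $\U_{a,b}\ge0$
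for the given nuclei. Then every electronic minimizer satisfying
\eqref{eq:hyp} obeys, in the original units,
\begin{equation}\label{eq:coer}
 \int p\rho\le\frac4{3(1-b)}
 \Bigl(e^{1/(10\gamma)}+\frac3ge^{a/(2g)}\Bigr)(N+\Zt).
\end{equation}
\end{proposition}
\begin{proof}
Assume $p\ne0$, and let $p_0=2e^{a/(2g)}$. By Lemma~\ref{lem:scalar}(c),
$f^2\ge\max\{1,a/g\}$ on $[p_0,\infty)$. So the gradient term of $E$
dominates that of $\U_{a,b}$ where $p\ge p_0$. On the remaining set we use
the Euler equation.

\smallskip\noindent\textit{An integral bound on the potential.}
The function $W=t-gP$ satisfies
\[
 -\Delta W=4\pi\sum_kz_k\delta_{R_k}-p^3+j(T-t).
\]
The test function $\min\{1,(W-\epsilon)_+/\epsilon\}$ is Lipschitz, has
compact support, and equals one near the nuclei. Its pairing with
$-\Delta W$ is nonnegative. Letting $\epsilon\downarrow0$ and using
$jT\le p^3$, we find
\[
 \int_{\{W>0\}}jt\le4\pi z+\int_{\{W>0\}}p^3.
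\]
On $\{W>0\}$ we have $t>0$, and on $\{W\le0\}$ we have $jt\le gjP\le p^3$.
Hence
\[
 \int jt_+\le4\pi(z+n).
\]

\smallskip\noindent\textit{The gradient at low density.}
Test \eqref{eq:EL} with the function equal to
$\int_\epsilon^{\min\{p,p_0\}}f(s)^{-1}\dd s$ where $p>\epsilon$, and to
zero elsewhere. It lies in $H^1$ and has compact support. By
Lemma~\ref{lem:scalar}(a) it is at most $10p_0/(3f(p_0))\le10p_0/3$.
Letting $\epsilon\downarrow0$ gives
\[
 g\int_{\{p<p_0\}}|\nabla p|^2\le\frac{10p_0}3\int jt_+
 \le\frac{40\pi p_0}3(z+n).
\]

\smallskip\noindent\textit{Conclusion.}
In particular $\nabla p\in L^2$, so $\U_{a,b}[p]\ge0$. By
Lemma~\ref{lem:scalar}(d),
\[
 \frac{3(1-b)}{16\pi}\int p^4
 \le E[p]+n+\frac{3a}{8\pi}\int_{\{p<p_0\}}|\nabla p|^2
 \le E[p]+\Bigl(1+\frac{5ap_0}g\Bigr)(z+n).
\]
Here $1+5ap_0/g\le3g^{-1}e^{a/(2g)}$. Multiply by $\ell/\alpha$. The left
side becomes $\frac34(1-b)\int p\rho$, and \eqref{eq:hyp} gives the claim.
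\end{proof}

\section{A comparison with variable slope}\label{sec:comp}

We return to the hypotheses and the outer units of Section~\ref{sec:ext},
and write $v=s^4$.

\subsection{The elliptic comparison}

\begin{lemma}\label{lem:comp}
Let $\Sigma\subset(0,1]$ be compact with minimum $\sigma_0$. Let $q,p_c>0$,
and put $B=qH$ and
\[
 G_\sigma=\sigma\bigl[v+(1+\tfrac12\sigma^2)B-\sigma u\bigr]-\tilde u.
\]
Suppose that, at each point away from the nuclei with $p\le p_c$, one has
$G_\sigma\ge0$ whenever $\sigma$ maximizes
$\sigma u-(1+\frac12\sigma^2)B$ over $\Sigma$. Then
\[
 Q\le\frac4{3\pi}\bigl(1+\tfrac12\sigma_0^2\bigr)q\lambda^{3/2}K
     +\frac5{2p_c}\int p\rho,
\]
where the last integral is taken in the original units.
\end{lemma}
\begin{proof}
Let $S=\frac52\xi^3p/p_c$ and $\Psi=S*(4\pi|\cdot|)^{-1}$. The function $S$
is bounded, integrable, and smooth away from the nuclei. Let
$\phi_0=\phi+2\eta/\varepsilon^2\ge\phi$, which vanishes at infinity.
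Consider
\[
 \Theta(x,\sigma)=\sigma u-(1+\tfrac12\sigma^2)B-\phi_0-\Psi,
 \qquad\sigma\in\Sigma.
\]
It tends to $-\infty$ at the nuclei and to zero at infinity, uniformly
in $\sigma$. If it is positive somewhere, it attains a positive maximum at
some pair $(x,\sigma)$. There $-\phi>(1+\frac12\sigma^2)B-\sigma u$, so
\eqref{eq:outer} gives
\[
 0\ge\Delta_x\Theta=J\bigl[\sigma(v-\phi)-\tilde u\bigr]+S>JG_\sigma+S.
\]
If $p(x)\le p_c$, the right side is nonnegative by hypothesis. If
$p(x)>p_c$, then $u\le\frac32\tilde u$ gives
$JG_\sigma\ge-\frac52\xi^3\ge-S$. Either case is a contradiction. Thus
$\Theta\le0$, and in particular
\[
 -\phi_0\le(1+\tfrac12\sigma_0^2)qH+\Psi.
\]
Average this over $|x|=R$, multiply by $R$, and let $R\to\infty$. By
Newton's theorem, $-\phi_0$, $H$, and $\Psi$ contribute the excess charge in
outer units, $K$, and $(4\pi)^{-1}\int S$, respectively. Multiplying by the
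unit of charge $\frac4{3\pi}\lambda^{3/2}$ finishes the proof.
\end{proof}

\subsection{The scalar inequalities}

Put
\[
 \sigma_*=\sqrt{2/3},\qquad p_1=e^{3/(25g)-8},\qquad p_*=e^{1/(8g)-8}.
\]

\begin{lemma}\label{lem:defect}\leavevmode
\begin{enumerate}
\item[(a)] If $s^3\le9$, then $u\ge s^3$ and $u,\tilde u\le s^3+v/1000$.
\item[(b)] If $s^3\ge9$ and $p\le p_1$, then $u+\tilde u\le v$.
\item[(c)] If $p\le p_1$, then $u+\tilde u-v\le7H$.
\item[(d)] If $p\le p_*$, then $\sigma_*u+\tilde u/\sigma_*-v\le CH$ with a
universal constant $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $T\le5/6$, the bound $h\le1+4T$ gives
\begin{equation}\label{eq:lowT}
 u,\tilde u\le(1+T/2)^{3/4}(1+4T)^{1/2}s^3\le(1+3T)s^3.
\end{equation}
If $T\ge5/6$, put $c_\sigma=\frac32\sigma+1/\sigma$. Then
$\sigma u+\tilde u/\sigma\le c_\sigma\tilde u$. Since $p^2=T(T+2)$, the
inequality $c_\sigma\tilde u\le v$ is equivalent to
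$f^2(1+2/T)\le3/(2c_\sigma^2g)$. We have $2f^2/T\le6p/T<12$,
$c_1^2=25/4$, and $c_{\sigma_*}^2=6$. Lemma~\ref{lem:scalar}(c) and the
monotonicity of $f$ therefore show that, for $T\ge5/6$,
\begin{equation}\label{eq:highT}
 u+\tilde u\le v\quad\text{if }p\le p_1,\qquad
 \sigma_*u+\tilde u/\sigma_*\le v\quad\text{if }p\le p_*.
\end{equation}

(a) Here $p<1$, so $h\ge1$ gives $u\ge\xi^{3/2}\ge s^3$. The upper bounds
follow from \eqref{eq:lowT} and $3Ts^3=\frac32\varepsilon^2s^3v\le v/1000$.

(b) By \eqref{eq:lowT} and \eqref{eq:highT}, it suffices to show that
$2+6T\le s$ when $T\le5/6$. This is clear for $s\ge7$. The convex function
$2+6T-s=2+3\varepsilon^2s^4-s$ is negative at $s=9^{1/3}$ and at $s=7$, and
hence in between.

(c) Let $D=u+\tilde u-v$. We may assume that $D>0$, and so, by (b), that
$s^3\le9$. Put $y=0.998s$. By (a), $D\le s^3(2-y)$, so $0<y<2$. Since
$y^2(2-y)\le32/27$,
\[
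 \frac{\frac57D^2+\frac16D^4}v
 \le y^2(2-y)^2\Bigl(\frac5{7\cdot0.998^2}
       +\frac{(32/27)^2y^2}{6\cdot0.998^8}\Bigr)
 \le\frac6{25}y^2(2-y)^2(3+y^2).
\]
Write $y=1+x$. Then $3+y^2\le\frac{25}6+7x^2\le\frac{25}6(1+x^2)^2$, so the
last expression is at most $(1-x^4)^2\le1$. Comparison with \eqref{eq:dens}
gives $D\le7H$.

(d) By \eqref{eq:highT} we may assume that $T\le5/6$. By \eqref{eq:lowT},
the left side is then at most $s^3(8-s)$. This is nonpositive for $s\ge8$.
For $s\le8$ it is at most $16s^2$, and \eqref{eq:dens} bounds $s^2$ by a
constant times $H$ in this range.
\end{proof}

\subsection{Two choices of slopes}

\begin{proposition}\label{prop:raw}
There is a universal constant $C_0$ such that, for $\gamma\le1/100$, every
electronic minimizer satisfies
\begin{align}
 Q&\le1.991\,\lambda^{3/2}K+\frac5{2p_1}\int p\rho,\label{eq:raw1}\\
 Q&\le C_0\lambda^{3/2}K+\frac5{2p_*}\int p\rho.\label{eq:raw2}
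\end{align}
\end{proposition}
\begin{proof}
We may assume $p\ne0$. For \eqref{eq:raw2}, apply Lemma~\ref{lem:comp} with
$\Sigma=\{\sigma_*\}$ and $p_c=p_*$. Its hypothesis is
Lemma~\ref{lem:defect}(d).

For \eqref{eq:raw1}, take $\Sigma=[\frac1{10},1]$, $q=14/3$, and $p_c=p_1$.
Then $(1+\frac12\sigma_0^2)q=4.69$ and $\frac4{3\pi}\cdot4.69<1.991$. It
remains to check that $G_\sigma\ge0$ at the maximizing slope.

If $\sigma=1$, this is Lemma~\ref{lem:defect}(c). If $\sigma<1$, maximality
gives $\sigma B\ge u$. Hence
\[
 G_\sigma\ge\sigma A-(\tilde u-u),\qquad
 A:=v-\sigma u+\tfrac12\sigma^2B
 \ge\max\Bigl\{v-\frac u2,\ v-\frac{u^2}{2B}\Bigr\}.
\]
There are three cases.

If $s^3\ge9$, then $A\ge\tilde u+u/2$ by Lemma~\ref{lem:defect}(b). Thus
$G_\sigma\ge\frac{21}{20}u-\frac9{10}\tilde u$. This is nonnegative, because
$\tilde u\le\frac{17}{15}u$ by Lemma~\ref{lem:scalar}(a).

If $1\le s^3\le9$, Lemma~\ref{lem:defect}(a) gives $u\le1.001v$ and
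$\tilde u-u\le v/1000$. So $A\ge0.49v$ and $G_\sigma>0$.

If $s\le1$, then $\frac16s^8+\frac57s^4<v$, and \eqref{eq:dens} implies
$7H\ge s^2$. Thus $B\ge\frac23s^2$. Together with $u\le1.001s^3$ this gives
$A\ge0.24v$. Since $\tilde u-u\le v/1000$, again $G_\sigma>0$.
\end{proof}

\section{The excess-charge estimates}\label{sec:charge}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $a=0.22(1-100\gamma)\ge0.22\chi$ and $b=0.99$. Then
\[
 z_k^2\le\frac{4\chi}{3\pi}<0.425\chi\le\min\{2ab,\tfrac9{20}b^3\},
\]
so $\U_{a,b}\ge0$ by Lemma~\ref{lem:stab}. Insert \eqref{eq:coer} in
\eqref{eq:raw1}. Since $\frac{1000}3e^8<10^6$, we get
\[
 Q\le1.991\,\lambda^{3/2}K+\epsilon(Q+2\Zt),\qquad
 \epsilon=10^6\Bigl(e^{-0.27/\gamma}
     +\frac{3\pi}\gamma e^{-11\pi-\pi/(100\gamma)}\Bigr).
\]
Both terms of $\epsilon\gamma^{-3/2}$ increase on $(0,1/100]$. Therefore
\[
 \epsilon\gamma^{-3/2}\le10^9e^{-27}+3\pi\,10^{11}e^{-12\pi}<0.002,
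\]
and in particular $\epsilon<2\cdot10^{-6}$. As
$\Zt\le\gamma^{-3/2}\lambda^{3/2}K$, we conclude that
$(1-\epsilon)Q\le1.995\,\lambda^{3/2}K$. This implies \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(a)]
Choose $\theta<1$ with $\chi_0<\theta^6\chi_*$. By \eqref{eq:scaling} and
the definition of $\chi_*$, we have $\U_{a,b}\ge0$ with $a=\theta^4/4$ and
$b=\theta^2$. For $\gamma\le1/100$, inequalities \eqref{eq:coer} and
\eqref{eq:raw2} give
\[
 Q\le C_0\lambda^{3/2}K+\epsilon(Q+2\Zt),\qquad
 \epsilon=\frac{10e^8}{3(1-\theta^2)}
 \Bigl(e^{-(\pi/8-1/10)/\gamma}+\frac3ge^{-(1-\theta^4)/(8g)}\Bigr).
\]
Moreover $\Zt\le\sqrt{\chi_0}\,\gamma^{-3/2}\lambda^{3/2}K$. Since
$\epsilon\gamma^{-3/2}\to0$ as $\gamma\to0$, there is a
$\gamma_0=\gamma_0(\chi_0)>0$ such that $Q\le(C_0+1)\lambda^{3/2}K$ for
$\gamma\le\gamma_0$. For $\gamma\ge\gamma_0$, Lemma~\ref{lem:CS} gives
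\[
 Q<1.56\Zt\le1.56\sqrt{\chi_0}\,\gamma_0^{-3/2}\lambda^{3/2}K.
\]
For $K=1$ the same argument works with $\chi_{\rm at}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:TFW}]
The minimizer is continuous, smooth away from the nuclei, and tends to zero
at infinity \cite{BBL}. It solves $\Delta\psi=(\psi^{4/3}-\varphi)\psi$,
where $\varphi$ is the screened potential. Take $1/(4\pi)$ as the unit of
length, and put $u=(4\pi)^{-3/2}\psi$ and $\phi=(4\pi)^{-2}\varphi$. We
obtain \eqref{eq:outer} with $u=\tilde u=J=s^3$, $\xi=s^2$, and $v=s^4$.
The unit of charge is now $4\pi$.

The proofs in Section~\ref{sec:ext} apply with $\varepsilon=T=0$, $h=1$, and
$\vartheta=1/2$. Parts (a) and (b) of Lemma~\ref{lem:defect} are immediate
and need no cutoff, so (c) needs none either. The proof of \eqref{eq:raw1}
therefore works with $S=0$. It gives $Q\le4\pi\cdot4.69K<59K$.
\end{proof}

\section{Overscreening above the threshold}\label{sec:over}

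We use inner units. The Euler equation of $\U_{a,b}$ is
\begin{equation}\label{eq:UR}
 a\Delta w=w^2(bw-V+\Phi_w).
\end{equation}
By a \emph{solution} we mean a positive, bounded, continuous function
$w\in L^3$ that satisfies \eqref{eq:UR} in distributions. It lies in
$W^{2,2}_{\rm loc}$ and is smooth away from the nuclei. In this equation we
allow vanishing charges and coinciding positions.

\subsection{Solutions of the limiting equation}

The next proof reduces to radial functions by a nonlinear spherical mean.
This device is modelled on Lieb's proof that negative ions exist in
Thomas--Fermi--Weizs\"acker theory \cite[Section VII]{Lieb}.

\begin{lemma}\label{lem:liouville}
Let $b\ge0$ and $4a>b^2$. Every solution of \eqref{eq:UR} satisfies
$\frac1{4\pi}\int w^3>z$.
\end{lemma}
\begin{proof}
Suppose not. Let $\av\cdot_r$ be the mean over $|x|=r$, and restrict
attention to $r>r_0:=\max_k|R_k|$. Put
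\[
 A=r\av{V-\Phi_w}_r,\qquad X=r\av{w^3}_r^{1/3},\qquad Y=r/\av{1/w}_r.
\]
Newton's theorem gives $0<A\le z$, and the Poisson equation gives
$r^2A''=X^3$. By Jensen's inequality, $0<Y\le r\av w_r\le X$. Since
$\int X^3\dd r/r<\infty$, we have $\liminf_{r\to\infty}Y=0$.

With $y=1/w$ one has $w^{-2}\Delta w=-\Delta y+2|\nabla y|^2/y$. The
Cauchy--Schwarz inequality gives
$\av{|\nabla y|^2/y}_r\ge(\partial_r\av y_r)^2/\av y_r$. Hence the radial
function $\tilde w=Y/r$ satisfies
$\tilde w^{-2}\Delta\tilde w\le\av{w^{-2}\Delta w}_r$. By \eqref{eq:UR},
\begin{equation}\label{eq:ODE}
 ar^2Y''\le Y^2(bX-A).
\end{equation}

We make two observations, valid for any $\theta\ge0$.

First, if $Y''\le\theta A''$ on $(r_0,\infty)$, then $Y\le\theta A$ there.
Indeed, $\theta A-Y$ is convex and bounded above, so it is nonincreasing.
Its limit is nonnegative because $\liminf Y=0$.

Second, if $Y\le\theta A$, then $Y^2\le\theta AX$, and \eqref{eq:ODE} gives
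\[
 ar^2Y''\le\theta XA(bX-A)_+\le\frac{\theta b^2}4X^3.
\]
That is, $Y''\le\frac{b^2}{4a}\theta A''$.

By \eqref{eq:ODE}, the hypothesis of the first observation holds with
$\theta=b/a$. Alternating the two observations, we find
$Y\le(b^2/4a)^i(b/a)A$ for every $i\ge1$. Thus $Y=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:poho}
Let $a>0$ and $b\ge0$. For one nucleus, every solution of \eqref{eq:UR} has
$\nabla w\in L^2$ and $\U_{a,b}[w]=0$.
\end{lemma}
\begin{proof}
Put the nucleus at the origin, and let $\zeta_R=\zeta(\cdot/R)$ be a
standard cutoff. H\"older's inequality gives
$\int w^2|\nabla\zeta_R|^2=O(1/R)$. Testing with $\zeta_R^2w$ therefore
shows that $\nabla w\in L^2$ and
\[
 a\int|\nabla w|^2+b\int w^4-\int Vw^3+\int\Phi_ww^3=0.
\]
Next test with $\zeta_R\,x\cdot\nabla w$, and use $x\cdot\nabla V=-V$ and
$-\Delta\Phi_w=w^3$. The cutoff errors vanish as $R\to\infty$, because
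$|\nabla w|^2$, $w^4$, $(V+\Phi_w)w^3$, and $|\nabla\Phi_w|^2$ are
integrable. We obtain the Pohozaev identity
\[
 \frac a2\int|\nabla w|^2+\frac{3b}4\int w^4-\frac23\int Vw^3
 +\frac56\int\Phi_ww^3=0.
\]
The difference of the two left sides is $\frac{4\pi}3\U_{a,b}[w]$.
\end{proof}

\subsection{Rescaling at the maximum of the density}

Fix $K$, and consider a sequence of free minimizers $p_i$ with parameters
$g_i$, positions $R_{k,i}$, and charges $z_{k,i}$. Let $z^{(i)}$ be the
total nuclear charge and $n_i$ the electron number. Let
$m_i=\max p_i=p_i(x_i)$, and put
\[
 \ell_i=\frac{(z^{(i)})^{1/3}}{m_i},\qquad b_i=(z^{(i)})^{-2/3},\qquad
 a_i=g_if(m_i)^2b_i^2.
\]

\begin{lemma}\label{lem:blowup}
Assume that $\inf_iz^{(i)}>0$ and
\begin{equation}\label{eq:blowhyp}
 m_i\to\infty,\qquad\liminf a_i>0,\qquad\liminf g_if(m_i)^2>\tfrac14.
\end{equation}
Along a subsequence the following hold.
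\begin{enumerate}
\item[(a)] $a_i\to a<\infty$, $b_i\to b$, and $z_{k,i}/z^{(i)}\to\hat z_k$.
Moreover $4a>b^2$.
\item[(b)] The points $(R_{k,i}-x_i)/\ell_i$ converge for $k$ in a nonempty
set $I$, and tend to infinity for $k\notin I$.
\item[(c)] Equation \eqref{eq:UR} has a solution when the charges
$\hat z_k$, $k\in I$, are placed at the limiting points.
\item[(d)] $\liminf n_i/z^{(i)}>\sum_{k\in I}\hat z_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Pass to a subsequence along which all the limits exist, allowing $a=\infty$
and $I=\emptyset$ for the moment. Set
\[
 w_i(y)=\frac{p_i(x_i+\ell_iy)}{m_i},\qquad
 U_i=\frac{F(m_iw_i)}{m_if(m_i)}.
\]
Then $0<U_i\le w_i\le1=w_i(0)$ and
$\frac1{4\pi}\int w_i^3=n_i/z^{(i)}<2.56$. Let $V_i$ be the potential of the
charges $z_{k,i}/z^{(i)}$ at the rescaled positions. Equation \eqref{eq:EL}
with $\eta=0$ becomes
\begin{equation}\label{eq:rescaled}
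 a_i\Delta U_i=w_i^2\frac{f(m_i)}{f(m_iw_i)}
 \Bigl(b_i\frac{T(m_iw_i)}{m_i}-V_i+\Phi_{w_i}\Bigr).
\end{equation}
By Lemma~\ref{lem:scalar}, the ratio $f(m_is)/f(m_i)$ lies in
$[s^{7/10},1]$ and tends to one locally uniformly for $s\in(0,1]$.
Consequently, uniformly for $s\in(0,1]$,
\[
 \frac{F(m_is)}{m_if(m_i)}\to s,\qquad
 \frac{s^2f(m_i)}{f(m_is)}\to s^2,\qquad\frac{T(m_is)}{m_i}\to s.
\]

The potentials $\Phi_{w_i}$ are uniformly bounded, and $V_i$ converges in
$L^2_{\rm loc}$. Hence $U_i$ is bounded in $W^{2,2}_{\rm loc}$. Along a
further subsequence, $U_i$ and $w_i$ converge locally uniformly to a
function $w\in L^3$ with $0\le w\le1=w(0)$. The masses are bounded, so
$\Phi_{w_i}\to\Phi_w$ pointwise.

If $a=\infty$ or $I=\emptyset$, the limit of \eqref{eq:rescaled} shows that
$w$ is subharmonic. It attains its maximum, so $w\equiv1$. This contradicts
$w\in L^3$. Thus $a<\infty$, $I\ne\emptyset$, and $w$ satisfies
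\eqref{eq:UR}. Harnack's inequality gives $w>0$. The inequality $4a>b^2$
follows from the second condition in \eqref{eq:blowhyp} if $b=0$, and from
the third if $b>0$. Finally, (d) follows from Fatou's lemma and
Lemma~\ref{lem:liouville}.
\end{proof}

Two energy bounds will verify \eqref{eq:blowhyp}. If $p$ is Lipschitz with
compact support, Lemma~\ref{lem:scalar} gives
\begin{equation}\label{eq:upper}
 E[p]\le\U_{a,1}[p]\qquad\text{whenever }gf(\max p)^2\le a.
\end{equation}
For a minimizer with maximum $m$, split each attraction integral at radius
$n^{1/3}/m$. With Lemma~\ref{lem:CS} this gives
\begin{equation}\label{eq:lower}
 E[p]\ge E[p]-\sum_{k<l}\frac{z_kz_l}{|R_k-R_l|}
 \ge-\tfrac32zn^{2/3}m\ge-3z^{5/3}m.
\end{equation}

\subsection{Proofs of the lower bounds}

Below, $c$ denotes positive constants that do not depend on $i$.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $z'=(4\chi_0/3\pi)^{1/2}>z_{\rm at}$. There are a compactly supported
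Lipschitz function $w_0\ge0$ and a number $a'>1/4$ such that
$\U_{a',1}[w_0]<0$ for a nucleus of charge $z'$ at the origin.

The quantity $z^{4/3}/g$ is a fixed multiple of $\alpha Z^{4/3}/\lambda$. If
the theorem is false, there is therefore a sequence of free atomic
minimizers with
\[
 z^{(i)}\ge z',\qquad (z^{(i)})^{4/3}/g_i\to\infty,\qquad
 \limsup n_i/z^{(i)}\le1.
\]
Put $\theta_i=(z^{(i)}/z')^{1/3}\ge1$, and define $M_i$ and $\mu_i$ by
\begin{equation}\label{eq:trial}
 g_if(M_i)^2=a'\theta_i^4,\qquad M_i=\theta_i\mu_i\max w_0.
\end{equation}
Then $M_i\to\infty$. Use $\theta_i\mu_iw_0(\mu_i\,\cdot)$ as a trial
function. By \eqref{eq:upper}, $\theta_i\ge1$, and \eqref{eq:scaling},
\[
 E[p_i]\le\mu_i\theta_i^6\,\U_{a',1}[w_0]=-cM_i\theta_i^5.
\]
Comparison with \eqref{eq:lower} gives $m_i\ge cM_i$. By
Lemma~\ref{lem:scalar}(c), $\liminf g_if(m_i)^2/\theta_i^4\ge a'$. This
implies \eqref{eq:blowhyp}. In Lemma~\ref{lem:blowup} we must have
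$I=\{1\}$, so $\liminf n_i/z^{(i)}>1$ along a subsequence. This is a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(b)]
If the charges $z_k$ are fixed, $\Zt/\lambda^{3/2}$ is a constant multiple
of $\gamma^{-3/2}$. It therefore suffices to find fixed charges and a
sequence $g_i\to0$ along which $E[p_i]<0$ and $\liminf n_i/z>1$.

Since $\chi_0>\chi_*$, some configuration $(\mathbf R,\mathbf z)$ with
$\chi\le\chi_0$ has $\inf\U_{1/4,1}<0$. Choose one with the smallest
possible $K$. For the atomic statement we have $\chi_0>\chi_{\rm at}$, and
then $K=1$. Choose a compactly supported Lipschitz function $w_0$ and
$a'>1/4$ with $\U_{a',1}[w_0;\mathbf R,\mathbf z]<0$.

Let $g_i\to0$, and define $M_i$ and $\mu_i$ by \eqref{eq:trial} with
$\theta_i=1$. Let $p_i$ be a free minimizer for the positions
$\mathbf R/\mu_i$. As before, $E[p_i]\le-cM_i<0$ and $m_i\ge cM_i$, so
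Lemma~\ref{lem:blowup} applies. If $I=\{1,\ldots,K\}$, part (d) of that
lemma finishes the proof.

The rescaled distances between the nuclei are
$|R_k-R_l|/(\mu_i\ell_i)$. If one of them is bounded, all are. The only
other possibility is therefore $K\ge2$ and $I=\{k\}$. In that case
Lemma~\ref{lem:poho} gives $\U_{a,b}[w]=0$ for one nucleus of charge
$z_k/z$, where $b=z^{-2/3}$. Applying \eqref{eq:scaling} with
$\theta=z^{1/3}$, we get $\U_{a/b^2,1}[\theta w]=0$ for one nucleus of
charge $z_k$. Since $a/b^2>1/4$, it follows that $\U_{1/4,1}[\theta w]<0$.
This contradicts the minimality of $K$.
\end{proof}

\section{Nuclear configurations and the energy hypothesis}\label{sec:nuclear}

That positive energies cost only an exponentially small correction was
observed in \cite[Remark 7.3]{BS26}. Combined with a trial state, this
replaces the energy hypothesis by a geometric one.

\begin{proof}[Proof of Corollary~\ref{cor:sep}]
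We use the original units, and may assume $K\ge2$ and $N>\Zt$. Let $d$ be
the smallest distance between two nuclei. Let $\psi$ be the normalized
Dirichlet ground state of the ball of radius $d/2$, so that
$\int|\nabla\psi|^2=4\pi^2/d^2$ and $\psi^2\le4\pi/d^3$. The density
$\sum_kZ_k\psi(\cdot-R_k)^2$ has mass $\Zt<N$, so it is a competitor by
Lemma~\ref{lem:EL}.

By Newton's theorem the neutral balls do not interact, and each has
nonpositive Coulomb energy. Since $h\le3$ and $\tau\le\frac45p^5$, the
kinetic energy of any density is at most
$\frac32\lambda\int|\nabla\sqrt\rho|^2+\frac3{10}\int p^2\rho$. Hence the
minimizer satisfies
\[
 \E\le\sum_k\frac{(60\lambda+16Z_k^{2/3})Z_k}{d^2}
 \le\frac{17\Zt}{\alpha d^2}\le e^{1/(10\gamma)}\Zt,
\]
and Theorem~\ref{thm:main} applies.
\end{proof}

Some hypothesis on the energy or the positions is needed, because small
nuclei can merge into a supercritical one.

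\begin{proposition}
For every $\chi_0>0$ there are a number $K$ and a sequence of free
minimizers with $K$ nuclei, $\alpha^3Z_k^2=\chi_0$, and $\gamma\to0$, along
which $Q/\lambda^{3/2}\to\infty$.
\end{proposition}
\begin{proof}
Choose $K$ so large that the total charge $z$ exceeds $z_{\rm at}$. Take
$w_0$ and $a'$ for an atom of charge $z$, as in the proof of
Theorem~\ref{thm:large}. Let $g_i\to0$, and define $M_i$ and $\mu_i$ by
\eqref{eq:trial} with $\theta_i=1$. Then $\log\mu_i=O(1/g_i)$.

Place the nuclei at distinct points with $|R_{k,i}|\le e^{-1/g_i^2}$. Since
$\mu_iR_{k,i}\to0$, the trial function $\mu_iw_0(\mu_i\,\cdot)$ has energy
at most $-cM_i$ for large $i$, if the nuclear repulsion is omitted. By
\eqref{eq:lower}, $m_i\ge cM_i$, so Lemma~\ref{lem:blowup} applies. As
$a<\infty$, we have $\log m_i=O(1/g_i)$ along the subsequence. The rescaled
distances between the nuclei thus tend to zero, and $I=\{1,\ldots,K\}$.
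Hence $Q\ge c\Zt$ along that subsequence, while
$\Zt/\lambda^{3/2}\to\infty$.
\end{proof}

\appendix
\section{Finite arithmetic checks}

In Lemma~\ref{lem:mean}, $\int_0^1r^4(1-r)^8\dd r=1/6435$, and
\[
 \frac{16\cdot252^3}{243\cdot6435}=\frac{1053696}{6435}<163.75,\qquad
 1.006^3<1.0182.
\]
In Proposition~\ref{prop:pot}, partial fractions give
\[
 \int_0^1\frac{r(1-r)}{(1+r)^2}\dd r=3\log2-2,\qquad
 \int_0^1\frac{r^2(1-r)^4}{(1+r)^2}\dd r=\frac{1331}{30}-64\log2.
\]
With $\log2<0.6931472$, it follows that
\[
 \int_0^1\frac{\nu(r)}{(1-r^2)^2}\dd r=32436\log2-22480.8<2.1226<\frac{17}8.
\]
In Lemma~\ref{lem:stab},
\[
 \int_0^1\frac{\dd x}{(2-x^2)^3}
 =\frac7{32}+\frac{3\log(1+\sqrt2)}{32\sqrt2}<0.2772<\frac5{18}.
\]
For the trial function in the proof of \eqref{eq:chibounds},
$\int_0^\infty r^2(1+r)^{-4}\dd r=\frac13$ and
$\int_0^\infty r(1+r)^{-3}\dd r=\frac12$. Newton's theorem and the
substitution $y=1/(1+r)$ give
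\[
 \D\Bigl[\frac1{4\pi(1+|x|)^3}\Bigr]
 =\int_0^1(1-y)\Bigl(-\log y+2y-\frac{y^2}2-\frac32\Bigr)\dd y=\frac7{24}.
\]
Also $\frac{3\pi}4(79/96)^2<1.596$. Lemma~\ref{lem:defect}(c) uses
\[
 \frac5{7\cdot0.998^2}<0.718,\qquad\frac{(32/27)^2}{6\cdot0.998^8}<0.238.
\]
The proof of Theorem~\ref{thm:main} uses $e^8<2981$,
$e^{-27}<1.9\cdot10^{-12}$, and $e^{-12\pi}<5\cdot10^{-17}$.

\end{document}
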